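# The logarithmic shift of wave-trains for Burgers type equations: a proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Henkin, Shananin and Tumanov on convergence to a logarithmically shifted wave-train for Burgers type equations. The primitive of the solution is compared with one explicit function. The same argument covers the viscous and the difference-differential equation, needs no monotonicity of the initial data, and determines the constant in the shift.

**Résumé.** Nous donnons une preuve courte du théorème de Henkin, Shananin et Tumanov sur la convergence vers une onde progressive avec décalage logarithmique. Elle consiste à comparer la primitive de la solution à une seule fonction explicite.

*MSC:* 35B40, 35K55, 35L65, 34A33

*Keywords:* Burgers type equations, degenerate shock profile, logarithmic shift, comparison principle

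## 1. Introduction

We consider the viscous conservation law

$$f_t+\varphi(f)f_x=\varepsilon f_{xx},\qquad x\in\mathbb R,\quad \varepsilon>0,\tag{1.1}$$

and its lattice counterpart, which arises in mathematical economics ([6], [7]):

$$F_t+\varphi(F)\Delta F=0,\qquad \Delta F(n,t)=F(n,t)-F(n-1,t),\quad n\in\mathbb Z.\tag{1.2}$$

Here $\varphi$ is piecewise $C^2$ on $[0,1]$ and has a positive lower bound. All solutions take values in $[0,1]$. If $\varphi$ has jumps inside $(0,1)$, the equations are read in the conservation forms $f_t+(\int_0^f\varphi)_x=\varepsilon f_{xx}$ and $(\int_0^F dy/\varphi)_t+\Delta F=0$.

**Problem** ([3], [7]). Describe the behavior as $t\to\infty$ of the solutions whose initial data satisfy, respectively,

$$\int_{-\infty}^0f(x,t_0)\,dx+\int_0^\infty(1-f(x,t_0))\,dx<\infty,\tag{1.3}$$

$$\sum_{n\le0}F(n,t_0)+\sum_{n\ge0}(1-F(n,t_0))<\infty.\tag{1.4}$$

**Definition.** A *wave-train* is a solution $\tilde f(x-Ct)$ of (1.1), or $\tilde F(x-Ct)$ of (1.2), whose profile tends to $0$ at $-\infty$ and to $1$ at $+\infty$. The *shock profile condition* means that a wave-train exists.

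By [3], [14] for (1.1), and by [6], [1] for (1.2), this condition and the speed $C$ are expressed, respectively, by

$$\frac1u\int_0^u\varphi(y)\,dy>C=\int_0^1\varphi(y)\,dy,\qquad 0<u<1,\tag{1.5}$$

$$\frac1u\int_0^u\frac{dy}{\varphi(y)}<\frac1C=\int_0^1\frac{dy}{\varphi(y)},\qquad 0<u<1.\tag{1.6}$$

Call an end $j\in\{0,1\}$ *degenerate* if $\varphi(j)=C$. We assume that $\varphi'(j)\ne0$ at each degenerate end, and put

$$\kappa_-=\begin{cases}C/\varphi'(0),&\varphi(0)=C,\\0,&\varphi(0)>C,\end{cases}\qquad
\kappa_+=\begin{cases}C/\varphi'(1),&\varphi(1)=C,\\0,&\varphi(1)<C.\end{cases}$$

**Theorem 1.**

i) *Assume the shock profile condition* (1.5), *let $\tilde f$ be a wave-train profile, and put $\gamma_0=(\kappa_+-\kappa_-)/C$. For every solution of* (1.1), (1.3) *there is a constant $d_0$ such that*

$$\sup_{x\in\mathbb R}|f(x,t)-\tilde f(x-Ct+\varepsilon\gamma_0\ln t+d_0)|\to0,\qquad t\to\infty.$$

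ii) *Assume the shock profile condition* (1.6), *let $\tilde F$ be a wave-train profile, and put $\Gamma_0=(\kappa_+-\kappa_-)/2$. For every solution of* (1.2), (1.4) *there is a constant $D_0$ such that*

$$\sup_{n\in\mathbb Z}|F(n,t)-\tilde F(n-Ct+\Gamma_0\ln t+D_0)|\to0,\qquad t\to\infty.$$

**Remarks.**

1. This is Theorem 1 of Henkin, Shananin and Tumanov [9], without their additional hypothesis $\Delta F(n,t_0)\ge0$. The case $\kappa_+=\kappa_-=0$ is due to Il'in and Oleinik [11] and to Henkin and Polterovich [6]. It is reproved below.

2. The proof in [9] starts from the theorem of [8] on convergence with an unspecified shift $O(\ln t)$. It computes the derivative of that shift using patched subsolutions and sharp local estimates of $\Delta F$, derived from a Green–Poisson formula. The arXiv version gives the details for ii) with $\varphi(0)>C=\varphi(1)$ and postpones i). We use neither the theorem of [8] nor any decay estimate for $f_x$ or $\Delta F$.

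3. Patterns of several waves are studied in [2], [4], [5], and $L^2$ stability of degenerate shocks up to a dynamical shift is studied in [12]. These questions are not treated here.

We will deduce Theorem 1 from an estimate for primitives of solutions. To state it, we first write the two equations in a common form.

**Normalization.** Take $t_0=0$. Substitute $x\to lx$, $t\to lt/C$ and divide $\varphi$ by $C$, where $l=2\varepsilon/C$ for (1.1) and $l=1$ for (1.2). Then $C=1$, the viscosity in (1.1) is $1/2$, and $\kappa_\pm$ are unchanged. In both parts of Theorem 1 the coefficient of $\ln t$ becomes $(\kappa_+-\kappa_-)/2$. Extend $\varphi$ to $\mathbb R$ so that it is $C^2$ near $0$ and $1$ and $1/M\le\varphi\le M$ for some $M$.

- For (1.1) put $h=0$, $X=\mathbb R$, $G(u)=\int_0^u\varphi$, $u=f$ and $p=\tilde f$.
- For (1.2) put $h=1$, $X=\mathbb Z$, $G^{-1}(F)=\int_0^Fdy/\varphi$, $u=G^{-1}(F)$ and $p=\tilde F$.

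In both cases the difference quotients of $G$ lie in $[1/M,M]$. The function $H(u)=G(u)-u$ vanishes at $0$ and $1$, is $C^3$ near these points, and is positive between them by (1.5), (1.6). Moreover $H'(j)=\varphi(j)-1$. At a degenerate end $H''(j)=\varphi'(j)=1/\kappa_\pm$, and this number is positive because $H>0$ on $(0,1)$.

Define

$$Dv(x)=\int_0^1v'(x-h\theta)\,d\theta,\qquad Lv(x)=\int_0^1(1-\theta)v''(x-h\theta)\,d\theta.\tag{1.7}$$

Thus $D=\partial_x$, $L=\frac12\partial_x^2$ if $h=0$, and $D=\Delta$, $L=\partial_x-\Delta$ if $h=1$. Write $\dot v=v_t+v_x$ and

$$N[v]=\dot v-Lv+H(Dv)=\begin{cases}v_t+G(v_x)-\frac12v_{xx},&h=0,\\ v_t+G(\Delta v),&h=1.\end{cases}$$

The last expressions make sense for functions of $x\in X$.

**Potentials.** Let $U(x,0)$ be $\int_{-\infty}^xu(\xi,0)\,d\xi$ or $\sum_{n\le x}u(n,0)$, respectively. By (1.3), (1.4), the limit $m=\lim_{x\to+\infty}(U(x,0)-x)$ is finite. Put

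$$\zeta=x-t+m,\qquad \zeta^+=\max(\zeta,0).$$

Then $U(x,0)-\zeta^+\to0$ as $|x|\to\infty$. By Lemma $A_1$ of the Appendix, $U$ extends to $t>0$ with $DU=u$ and $N[U]=0$.

By Lemma $A_2$, any primitive $W$ of $p$ satisfies $LW=H(DW)$, and

$$r(y)=W(y)-y^++\kappa_\pm\ln|y|\qquad(\pm y\ge1)$$

has finite limits at $\pm\infty$. Replacing $W(y)$ by $W(y+a)+a'$ adds $a'$ to the left limit and $a+a'$ to the right one. We may therefore translate $p$ and choose $W$ so that $r(\pm\infty)=0$.

**The comparison function.** Fix a smooth function $\kappa(y)\ge0$ equal to $\kappa_\pm$ for $\pm y\ge1$, and put

$$s(t)=\tfrac12\ln\frac{\pi t}2,\qquad Q(y,t)=-\ln\int_0^1e^{-\theta^2y^2/(2t)}\,d\theta,\qquad P=\kappa(y)Q,$$

$$V(x,t)=W(y)+\kappa_-s(t)+P(y,t),\qquad y=\zeta+(\kappa_+-\kappa_-)s(t).\tag{1.8}$$

If no end is degenerate, $V$ is just the exact solution $W(\zeta)$.

**Theorem 2.** *Let $v$ be continuous on $X\times[T,\infty)$ and satisfy $N[v]=0$ classically for $t>T$. Let $v-\zeta^+$ be bounded on bounded time intervals.*

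i) *Let $\kappa_++\kappa_->0$. There are constants $K,T_0$, independent of $v$ and $T$, such that for $t\ge T\ge T_0$ and either sign*

$$\sup_X\pm(v-V)(\cdot,t)\le\sup_X\pm(v-V)(\cdot,T)+KT^{-1/5}.\tag{1.9}$$

ii) *Let $\kappa_+=\kappa_-=0$, $T=0$, and $v(x,0)-\zeta^+\to0$ as $|x|\to\infty$. Then $\sup_X|v-V|\to0$ as $t\to\infty$.*

**Remarks.**

1. We will obtain Theorem 1 with the argument $y$ of (1.8). So, in the above normalization, the phase is exactly
$$x-t+m+\tfrac12(\kappa_+-\kappa_-)\ln(\pi t/2).$$
It depends on the initial data only through $m$.

2. Several ingredients come from earlier work. The maximum principle is applied to primitives in [11]. The function $Q$ comes from the Hopf–Cole transformation [10], and a related self-similar solution serves as a subsolution in [9]. Matching a wave to a Dirichlet solution of the heat equation is how the logarithmic shift for the Fisher–KPP equation is obtained in [13]. Comparison with time translates is a familiar device for the porous medium equation [16].

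Section 2 derives Theorem 1 from Theorem 2, and Section 3 proves Theorem 2. The Appendix is independent of both. Below, $c$, $K$ and the constants in $O(\cdot)$ are positive, may change from line to line, and do not depend on $x$ or $t$.

## 2. Convergence to the shifted wave-train

Let $U$ be the potential of the solution in Theorem 1.

**Proposition 1.** $\sup_X|U-V|\to0$ *as* $t\to\infty$.

We need some elementary properties of $V$. A change of variable in the definition of $Q$ gives

$$Z(y,t):=s(t)-\ln|y|+Q(y,t)=-\ln\operatorname{erf}\frac{|y|}{\sqrt{2t}}>0,\qquad y\neq0.\tag{2.1}$$

We have $Q=g(y/\sqrt t)$, where $g\ge0$ is smooth and even and $g(0)=0$. By (2.1), the derivatives of $g(\xi)-\ln|\xi|$ decay exponentially at infinity. Hence

$$0\le Q\le\frac{Ky^2}t,\quad |Q_y|\le K\min\Big(\frac{|y|}t,\frac1{\sqrt t}\Big),\quad |Q_t|+|Q_{yy}|\le\frac Kt,\quad |Q_{yyy}|\le\frac K{t^{3/2}}.\tag{2.2}$$

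Since $\dot y=(\kappa_+-\kappa_-)/(2t)$, it follows for $t\ge1$ that

$$DV=DW(y)+O(t^{-1/2}),\qquad \dot V=\frac{\kappa_+p(y)+\kappa_-(1-p(y))}{2t}+P_t+O(t^{-3/2})=O(1/t).\tag{2.3}$$

For an integer $\tau$ put $v^\tau(x,t)=v(x+\tau,t+\tau)$. This translation preserves $X$, $\zeta$ and the equation $N[v]=0$.

**Lemma 1.** *Let $\kappa_++\kappa_->0$. Then:*

i) *for fixed $\tau$, $\sup_x|V^\tau-V|\to0$ as $t\to\infty$;*

ii) *$V-\zeta^+\to0$ as $|x|\to\infty$, locally uniformly in $t\ge1$;*

iii) $\liminf_{t\to\infty}\inf_x(V-\zeta^+)\ge0$;

iv) *for fixed $R$, $\inf_{|\zeta|\le R}V\to+\infty$ as $t\to\infty$.*

**Proof.** Part i) follows from $\dot V=O(1/t)$. Part ii) follows from the identities

$$V=\kappa_-Z+r(y)\quad(y\le-1),\qquad V-\zeta=\kappa_+Z+r(y)\quad(y\ge1).\tag{2.4}$$

Since $P\ge0$, we also have, for all $y$,

$$V\ge W(y)+\kappa_-s(t),\qquad V-\zeta\ge W(y)-y+\kappa_+s(t).\tag{2.5}$$

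If $\kappa_-=0$, then $V\ge W(y)\ge W(-\infty)=0$. If $\kappa_->0$, fix $\delta>0$ and $Y\ge1$ such that $|r(y)|\le\delta$ for $|y|\ge Y$. For $y\le-Y$, (2.4) gives $V\ge-\delta$. For $y\ge-Y$, (2.5) gives $V\ge W(-Y)+\kappa_-s(t)$, which is positive for large $t$. The same reasoning applies to $V-\zeta$, with the nonincreasing function $W(y)-y$. This proves iii).

If $|\zeta|\le R$, then $y=O(\ln t)$, so $W(y)\ge y^+-O(\ln\ln t)$. By (2.5), $V\ge\max(\kappa_-,\kappa_+)s(t)-R-O(\ln\ln t)$. This proves iv). ∎

**Proof of Proposition 1.** If $\kappa_+=\kappa_-=0$, apply Theorem 2ii). Otherwise fix $\delta>0$.

*Upper bound.* Choose $R$ so that $U(x,0)\le\zeta^++\delta$ for $|\zeta|>R$. For every large integer $T$,

$$U^{-T}(x,T)=U(x-T,0)\le V(x,T)+2\delta,\qquad x\in X.$$

This holds for $|\zeta|>R$ by Lemma 1iii), and for $|\zeta|\le R$ by Lemma 1iv). Fix such a $T\ge T_0$ with $KT^{-1/5}\le\delta$. Then (1.9), applied to $v=U^{-T}$, gives

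$$U\le V^T+3\delta,\qquad t\ge0.\tag{2.6}$$

*Lower bound.* By (1.9) with $v=U$, the difference $U-V$ is bounded for $t\ge T$. So $U$ also has property iv) of Lemma 1. In addition $U\ge\zeta^+$ by Lemma $A_1$, while $V(x,T)\le\zeta^++\delta$ outside a bounded interval by Lemma 1ii). Hence for a large integer $\tau$,

$$V(x,T)\le U^\tau(x,T)+\delta,\qquad x\in X.$$

Now (1.9), applied to $v=U^\tau$, gives

$$U\ge V^{-\tau}-2\delta,\qquad t\ge T+\tau.\tag{2.7}$$

By (2.6), (2.7) and Lemma 1i), $\limsup_{t\to\infty}\sup_X|U-V|\le3\delta$. Since $\delta$ is arbitrary, the proposition follows. ∎

**Proof of Theorem 1.** Let $h=1$. By Proposition 1 and (2.3), $\Delta U-\Delta W(y)\to0$ uniformly. Since $F=G(\Delta U)$, $p=G(\Delta W)$ and $G$ is Lipschitz, $F-p(y)\to0$ uniformly.

Let $h=0$. By Proposition 1 and (2.3), the mean of $f-p(y)$ over $[x,x+\delta]$ tends to $0$ uniformly in $x$, for each fixed $\delta>0$. The functions $f(\cdot,t)$, $t\ge1$, are uniformly equicontinuous by Lemma $A_1$, and $p$ is Lipschitz. So again $f-p(y)\to0$ uniformly.

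Returning to the original variables gives i) and ii). ∎

## 3. A priori estimates for potentials

We first show that $V$ nearly solves $N[V]=0$. We then absorb the error by a small correction.

**Lemma 2.** *For large $t$, $N[V]=O(E)$, where $E=t^{-1}(1+|y|)^{-1/2}+t^{-3/2}$.*

**Proof.** Since $LW=H(DW)$,

$$N[V]=\dot V-LP+H(DW+DP)-H(DW).\tag{3.1}$$

For bounded $y$, each of $\dot V$, $LP$, $DP$ is $O(1/t)$ by (2.2), (2.3). This suffices, because $H$ is Lipschitz.

Let $|y|$ be large. Let $j$ be the corresponding end and $\kappa=\kappa_\pm$ the corresponding constant. By Lemma $A_2$, $p-j=O(1/|y|)$. So (2.2), (2.3) give

$$\dot V-LP=\kappa\Big(\frac1{2t}+Q_t-\frac12Q_{yy}\Big)+O(E).\tag{3.2}$$

If $\kappa=0$, then $DP=0$ and we are done. If $\kappa>0$, we use

$$H'(j+w)=w/\kappa+O(w^2),\qquad DW-j=-\kappa/y+O(|y|^{-3/2}),\qquad DP=\kappa Q_y+O(1/t),$$

where the second relation comes from Lemma $A_2$. Together with the two bounds for $Q_y$ in (2.2), they give

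$$\begin{aligned}H(DW+DP)-H(DW)&=\big(\kappa Q_y+O(t^{-1})\big)\Big(-\frac1y+\frac{Q_y}2+O(|y|^{-3/2}+t^{-1})\Big)\\&=\kappa\Big(-\frac{Q_y}y+\frac12Q_y^2\Big)+O(E).\end{aligned}\tag{3.3}$$

The main terms of (3.2) and (3.3) add up to $\kappa(Z_t-\frac12Z_{yy}+\frac12Z_y^2)$. This is zero, because by (2.1) the function $w=e^{-Z}$ solves $w_t=\frac12w_{yy}$ for $y\ne0$. ∎

The bound $E$ is not integrable in time near the wave. The next lemma supplies a correction there. Put $\mu(y)=1$ if no end is degenerate, and $\mu(y)=1/(1+|y|)$ otherwise.

**Lemma 3.** *There are constants $c,K,\eta_0>0$ and a smooth function $\rho>0$, with $\rho'$ and $\rho''$ bounded, that have the following property. Let $0<\lambda\le1$ and $0<\eta\le\eta_0$. Let $b$ be a difference quotient of $H$ between two points within distance $\eta$ of $DW(y)$. Then, at the point $y$,*

$$(-L+bD)e^{-\lambda\rho}\ge\lambda e^{-\lambda\rho}\big(c\mu(y)-K\eta-K\lambda\big).\tag{3.4}$$

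**Proof.** The operator $L-bD$ multiplies $e^{\pm\Lambda y}$ by

$$\tfrac12\Lambda^2\mp b\Lambda\quad(h=0),\qquad \pm\Lambda-(1+b)(1-e^{\mp\Lambda})\quad(h=1).$$

Since $1/M\le1+b\le M$, we can fix $\Lambda$ so large that these factors are at least $1$ for all such $b$. Then $(L-bD)\cosh\Lambda y\ge1$.

Choose $R\ge2$ and $\eta_0$ so that, for $|y|\ge R$,

$$b=H'(DW(y))+O(\eta),\qquad -\operatorname{sgn}(y)\,H'(DW(y))\ge c\mu(y).$$

The first relation holds because $H$ is $C^3$ near the ends. The second holds at a nondegenerate end because $H'(0)>0$, respectively $H'(1)<0$. At a degenerate end it holds because $H'(DW(y))\sim-1/y$ by Lemma $A_2$.

Let $\rho$ be smooth and convex, equal to $\cosh\Lambda y$ for $|y|\le R+1$, and affine near $\pm\infty$. For $|y|\le R$ we have $(L-bD)\rho\ge1$. For $|y|\ge R$ we have $L\rho\ge0$ and $c\le\operatorname{sgn}(y)D\rho\le K$. Thus, for all $y$,

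$$(L-bD)\rho\ge c\mu(y)-K\eta.$$

Finally, (1.7) and the boundedness of $\rho'$, $\rho''$ give

$$(-L+bD)e^{-\lambda\rho}=\lambda e^{-\lambda\rho}\big((L-bD)\rho+O(\lambda)\big),$$

and (3.4) follows. ∎

**Proof of Theorem 2.** For any smooth $z$,

$$\pm N[V\pm z]=\pm N[V]+\dot z+(-L+bD)z,\tag{3.5}$$

where $b$ is the difference quotient of $H$ between $DV$ and $DV\pm Dz$. Where $Dz=0$, any $b$ allowed in Lemma 3 may be used.

i) Take

$$z=t^{-1/5}e^{-\rho(y)/\sqrt t}.$$

Then $Dz=O(t^{-7/10})$. Also $\dot z=O(t^{-6/5})$, since $\xi e^{-\xi}$ is bounded for $\xi\ge0$. By (2.3), Lemma 3 applies for large $t$ with $\lambda=t^{-1/2}$ and $\eta=Kt^{-1/2}$. With (3.5) and Lemma 2 it gives

$$\pm N[V\pm z]\ge\frac{c\,e^{-\rho(y)/\sqrt t}}{t^{7/10}(1+|y|)}-\frac K{t(1+|y|)^{1/2}}-\frac K{t^{6/5}}.$$

If $1+|y|\le\sqrt t$, the exponential is bounded below. The first term is then at least $ct^{1/20}$ times the absolute value of the second, so it dominates for large $t$. If $1+|y|\ge\sqrt t$, the second term is $O(t^{-5/4})$. In either case

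$$\pm N[V\pm z]\ge-Kt^{-6/5},\qquad t\ge T_0.$$

Put $a_\pm=\sup_X\pm(v-V)(\cdot,T)$. The functions

$$V\pm\big(a_\pm+z+5K(T^{-1/5}-t^{-1/5})\big)$$

are a supersolution and a subsolution of $N=0$, and they enclose $v$ at $t=T$. By Lemma $A_1$i) they enclose $v$ for all $t\ge T$. Since $z\le T^{-1/5}$, this proves (1.9).

ii) Now $V=W(y)$ and $N[V]=0$. Fix $\delta>0$, put $A=1+\sup_X|v-V|(\cdot,0)$, and take

$$z=Ae^{-\lambda\rho(y)-c\lambda t/2},$$

with $c$ from (3.4) and a small constant $\lambda>0$. Lemma 3 applies with $\eta=KA\lambda$. For small $\lambda$ it gives

$$\pm N[V\pm z]\ge\lambda z\,(c/2-K\eta-K\lambda)\ge0.$$

At $t=0$ we have $|v-V|\le\delta$ outside a bounded interval, and $z\ge A-1$ on that interval if $\lambda$ is small. By Lemma $A_1$i), $|v-V|\le\delta+z$ for all $t\ge0$. Let $t\to\infty$ and then $\delta\to0$. ∎

## Appendix. Potentials and wave-train profiles

**Lemma $A_1$.**

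i) *Let $v,w$ be continuous on $X\times[T,T']$, with $v-w$ bounded above. Let $N[v]\le N[w]$ classically for $t>T$. If $v\le w$ at $t=T$, then $v\le w$ throughout.*

ii) *The function $U(\cdot,0)$ extends continuously to $t\geq0$, with $DU=u$ and with $N[U]=0$ classically for $t>0$. The difference $U-\zeta^+$ is nonnegative and bounded on bounded time intervals. If $h=0$, the functions $f(\cdot,t)$, $t\ge1$, are uniformly Hölder continuous.*

**Proof.** i) Otherwise, for small $\delta>0$, the function

$$z=v-w-\delta\big(\sqrt{1+x^2}+(M+1)(t-T)\big)$$

attains a positive maximum at a point with $t>T$. There $z_t\ge0$ and $Dz\ge0$, and also $z_{xx}\le0$ if $h=0$. Since $G$ is increasing and $M$-Lipschitz, at this point

$$N[v]-N[w]\ge\delta(M+1)-\delta M-\delta/2>0,$$

a contradiction.

ii) If $h=1$, put $U(n,t)=U(n,0)-\int_0^tF(n,\tau)\,d\tau$. The equation $u_t+\Delta F=0$ gives $\Delta U=u$, and hence $U_t=-G(\Delta U)$.

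If $h=0$, let $k_t$ be the kernel of $\partial_t-\frac12\partial_x^2$ and put

$$U(\cdot,t)=k_t*U(\cdot,0)-\int_0^tk_{t-\tau}*G(f(\cdot,\tau))\,d\tau.$$

The identity $U_x=f$ is Duhamel's formula for the bounded solution $f$. Apply that formula on $[t-t_1,t]$, with $t_1>0$ fixed, and use

$$\|k_\tau'(\cdot+a)-k_\tau'\|_{L^1}\le K|a|^{1/2}\tau^{-3/4}.$$

It follows that $f$ is Hölder continuous in $x$, uniformly for $t\ge t_1$. The same is true of $G(f)$, so $U$ solves $N[U]=0$ classically.

In both cases $|U(x,t)-U(x,0)|\le t+\sqrt t$, which gives the boundedness. The functions $0$ and $\zeta$ solve $N=0$, and they lie below $U$ at $t=0$ because $0\le u\le1$. By i), $U\ge\zeta^+$. ∎

Properties of the following kind are known ([6], [7]). We prove the ones we have used. The monotonicity argument is a form of the $L^1$ contraction principle (see [15]).

**Lemma $A_2$.** *Let $p$ be a wave-train profile and $W'=p$. Then $LW=H(DW)$, the function $p$ is Lipschitz and nondecreasing, and $0<p<1$. As $y\to\pm\infty$, with $j$ the corresponding end,*

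$$p(y)-j=O(1/|y|),\qquad\text{and}\qquad p(y)-j=-\frac{\kappa_\pm}y+O\Big(\frac{\ln|y|}{y^2}\Big)\quad\text{if }\kappa_\pm>0.$$

*In all cases $W(y)-y^++\kappa_\pm\ln|y|$ has a finite limit.*

**Proof.** Put $\bar p=DW$. One integration of the equation for the profile gives $\frac12p'=H(p)$ if $h=0$, and $p=G(\bar p)$ if $h=1$. In both cases $p$ is Lipschitz and

$$LW(y)=\int_0^1(1-\theta)p'(y-h\theta)\,d\theta=H(\bar p(y)).\tag{A.1}$$

*Monotonicity.* For $h=0$, the differential equation gives $0<p<1$ and $p'>0$.

Let $h=1$. Fix $\sigma>0$ and put $w(y)=p(y+\sigma)-p(y)$. Since $G$ is strictly increasing, $\int_{y-1}^yw$ has the same sign as $w(y)$. Therefore the function

$$J(y)=\int_{y-1}^y|w|-\Big|\int_{y-1}^yw\Big|\ge0$$

satisfies $J'(y)=w(y-1)\operatorname{sgn}w(y)-|w(y-1)|\le0$ almost everywhere. As $J(-\infty)=0$, we get $J\equiv0$. So $w(y_0)=0$ forces $w=0$ on $[y_0-1,y_0]$, and then on $(-\infty,y_0]$. Thus $w$ cannot change sign. Since $\int_{-Y}^Yw\to\sigma$ as $Y\to\infty$, we have $w\ge0$.

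If $p(y_0)=1$, then $p=G(\bar p)$ forces $p=1$ on $(-\infty,y_0]$, which is impossible. If $p(y_0)=0$, then $p(y)\le M\int_{y_0}^yp$ for $y\ge y_0$. Gronwall's inequality then gives $p\equiv0$, which is also impossible.

*Tails.* Put $q=p-j$, $\bar q=\bar p-j$ and $\kappa=\kappa_\pm$.

Suppose that the end is nondegenerate, so that $H(\bar p)\ge c|\bar q|$ near it. By (A.1), $\int_{\mathbb R}H(\bar p)\,dy=\frac12$. Hence $\bar q$ and $q$ are integrable at this end. Being monotone, $q$ is $O(1/|y|)$.

Suppose that the end is degenerate, so that $H(\bar p)=\bar q^2/(2\kappa)+O(|\bar q|^3)$. We claim that

$$q(y-h\theta)=q(y)\big(1+O(|q(y)|)\big),\qquad0\le\theta\le1.\tag{A.2}$$

Only $h=1$ needs proof. In that case $q-\bar q=H(\bar p)=O(\bar q^2)$, so by monotonicity

$$0\le q(y)-q(y-\tfrac12)\le2\big(q(y)-\bar q(y)\big)=O(q(y)^2).$$

Using this twice gives (A.2).

Now put

$$I(y)=\int_0^1\frac{1-\theta}{q(y-h\theta)}\,d\theta.$$

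From (A.1), (A.2) and $p'\ge0$ we obtain

$$I=\frac1{2q}+O(1),\qquad I'=-\frac{H(\bar p)}{q^2}\big(1+O(|q|)\big)=-\frac1{2\kappa}+O(|q|).$$

Since $q\to0$, integration gives $1/q\sim-y/\kappa$. Inserting this in the error term and integrating again gives $1/q=-y/\kappa+O(\ln|y|)$, which is the stated expansion.

In both cases $q+\kappa/y$ is integrable at the end considered. This proves the last assertion. ∎
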